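# Holographic Imaging with an Unknown Partially Coherent Beam: Uniqueness from Intensity Correlations in the Helmholtz and Fresnel Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inline holography uses the unscattered beam as a reference wave, and its uniqueness theory takes this beam to be known. We show that intensity correlations determine the beam together with the sample. For the Helmholtz equation at one frequency, correlations on any open patch of one detector plane determine a bounded, complex, three-dimensional refractive index and the covariance of an unknown Gaussian beam with a complete set of modes. No rotation of the sample and no empty-beam measurement is needed. This holds for every sample if the source is incoherent, and for almost every position of any nonzero sample if the source correlations are arbitrary. We also prove that the phase problem of Hanbury Brown–Twiss interferometry has a unique solution at finite distance, for every compactly supported incoherent source. In the Fresnel model we obtain joint uniqueness up to a translation for beams of any rank, given an empty-beam measurement. The main tool is the monodromy of radiating fields along complexified lines in the detector.

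## 1. Introduction

We consider the imaging model

$$
\Delta v+\kappa^2(1+q)v=-\sigma\quad\text{in }\mathbb R^3,\qquad I=|v|^2\quad\text{on }\mathbb M, \tag{1.1}
$$

with the Sommerfeld radiation condition and a fixed wave number $\kappa>0$. The contrast $q$ describes refraction and absorption in the sample. The source $\sigma$ is a centered, circularly symmetric Gaussian field. Both lie in the half-space $\{x_3<0\}$, and the detector $\mathbb M$ is a nonempty open subset of the plane $\mathbb P=\{x_3=0\}$. The data are the intensity correlations $\operatorname{Cov}(I(x),I(y))$ for $x,y\in\mathbb M$. Neither $q$ nor the covariance of $\sigma$ is known.

### Motivation

Hohage, Karimi and Müller [3] studied such data under the Fresnel and projection approximations. They proved that a thin sample is determined up to a global phase if the beam covariance is known and has full support, and if the sample occupies one half of the illuminated area. Among their open problems are the replacement of this support condition, the full Helmholtz equation, and the case of an unknown covariance.

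The last problem matters because calibrating the beam is itself a phase problem. Empty-beam correlations give only the modulus of the mutual coherence function. For an incoherent source with power distribution $S$, the Fresnel and far-field approximations reduce this modulus to $|\widehat S|$, as in the experiment of Hanbury Brown and Twiss [2]. These data do not distinguish $S$ from its translates or its point reflection. Nor do they distinguish $S'*S''$ from $S'*S''(-\,\cdot)$.

### Contributions

Our main result, Theorem 4.5, shows that the data determine both $q$ and the covariance of the incident beam in (1.1). The beam must satisfy a completeness condition, which holds for extended incoherent sources and for Gaussian Schell-model sources of any finite coherence length. Instead of the half-area condition, it suffices that source and sample lie in disjoint balls.

Among incoherent sources the result holds for every sample. Among sources with real covariance it holds for every nonzero sample. For an arbitrary complete beam and an arbitrary nonzero sample, only a null set of sample positions is excluded. In that case uniqueness holds against all competing beams and samples.

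Theorem 4.4 concerns the empty beam. It shows that the classical ambiguities of intensity interferometry all disappear under exact propagation: every incoherent source in the half-space is determined by second-order intensity correlations.

Theorem 5.1 treats the Fresnel model of [3], with the aperture placed upstream of the sample. It covers unknown beams of every rank, including coherent ones.

### Related works

For a known coherent reference wave, uniqueness from one hologram is due to Maretzke [9] in the Fresnel model. Novikov [13] recovered a radiating Helmholtz solution from its interference with a known plane wave. We use a lemma of Maretzke in Section 5, and Novikov's idea of separating oscillations at infinity along a line in Section 3. That idea does not apply directly to (1.1), because beam and scattered wave are both outgoing. Monodromy lets us turn one of them into an incoming wave. For the practical problem of an unknown probe in X-ray holography, see [8].

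When correlations of the field itself are measured, uncorrelated sources are identifiable [4], and two measurement surfaces determine a potential despite unknown interior sources [10]. In intensity interferometry, the missing phase is usually sought in third-order correlations [1, 14]. The principle that two unknown signals without common spectral zeros serve as references for each other comes from vectorial phase retrieval [16] and double-blind holography [6]. Our last step, from the scattering amplitude to $q$, is the theorem of Nachman, Novikov and Ramm [11, 12, 15].

### Outline

Section 2 defines the forward operator, and Section 3 develops the monodromy argument. Section 4 contains the uniqueness theorems for (1.1), and Section 5 the one for the Fresnel model. A lemma on translated samples is proved in the appendix.

## 2. Forward problem

**Assumption 2.1.** The source region $\mathbb D_0$ and the sample region $\mathbb D_1$ are nonempty compact convex subsets of $\{x_3<0\}$. For some $o\in\mathbb P$, the two intervals $\{|s-o|:s\in\mathbb D_a\}$, $a=0,1$, are disjoint.

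The set $U$ of such points $o$ is open in $\mathbb P$. Any two disjoint closed balls in the half-space satisfy the assumption. Indeed, take $o$ on the line through their centers, or far away in the direction of that line if it is parallel to $\mathbb P$.

Let $\Phi(x,s)=e^{i\kappa|x-s|}/(4\pi|x-s|)$. A *potential from $D$* is a function $\int_D\Phi(\cdot,s)\,d\nu(s)$, where $\nu$ is a finite complex measure.

**Lemma 2.2.** *Let $D$ be compact and convex. If a potential from $D$ vanishes on an open piece of a plane disjoint from $D$, then it vanishes outside $D$.*

*Proof.* By analyticity it vanishes on the whole plane. Restrict it to the half-space not containing $D$ and extend by odd reflection. The result is a radiating solution on all of $\mathbb R^3$, hence zero. The claim follows because $\mathbb R^3\setminus D$ is connected. ∎

A *source covariance* is a finite complex measure $Q$ on $\mathbb D_0\times\mathbb D_0$ such that

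$$
\|w\|_Q^2:=\iint w(s)\overline{w(s')}\,dQ(s,s')\ge0\qquad\text{for all }w\in C(\mathbb D_0).
$$

The source is the circular Gaussian process with $\mathbb E|\sigma(w)|^2=\|w\|_Q^2$. We call $Q$ *incoherent* if $\|w\|_Q^2=\int|w|^2dS$ for a finite positive measure $S$. We call $Q$ *real* if it is a real measure, in which case it is symmetric in $s,s'$.

A *contrast* is a compactly supported $q\in L^\infty(\mathbb R^3)$ with $\operatorname{Re}(1+q)\ge0$ and $\operatorname{Im}q\ge0$. A pair $(Q,q)$ is *admissible* if $\operatorname{supp}q\subset\mathbb D_1$.

Let $\mathcal V$ be the integral operator with kernel $\Phi$ on $L^2(\operatorname{supp}q)$, and let $M_q$ denote multiplication by $q$. Unique solvability of the Lippmann–Schwinger equation [5, Ch. 7] gives a bounded operator

$$
T_q:=\kappa^2M_q(\mathrm{Id}-\kappa^2\mathcal VM_q)^{-1}.
$$

It is symmetric for the bilinear pairing $\int ww'$. We extend $T_qw$ by zero outside $\operatorname{supp}q$. Up to a constant factor, the scattering amplitude is

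$$
A_q(\theta,\omega):=\int e^{-i\kappa\theta\cdot p}\,\big(T_qe^{i\kappa\omega\cdot}\big)(p)\,dp,\qquad\theta,\omega\in\mathbb S^2 .
$$

**Theorem 2.3** ([11, 12, 15]; for bounded complex contrasts see [5, Ch. 7]). *If two contrasts satisfy $A_{q_1}=A_{q_2}$ on $\mathbb S^2\times\mathbb S^2$, then $q_1=q_2$.*

The Green function of (1.1) is the sum of an incident and a scattered part,

$$
G^0(x,s)=\Phi(x,s),\qquad G^1(x,s)=\int\Phi(x,p)\,\big(T_q\Phi(\cdot,s)\big)(p)\,dp .
$$

Their covariances are

$$
\Gamma^{ab}(x,y):=\iint G^a(x,s)\overline{G^b(y,s')}\,dQ(s,s'),\qquad a,b\in\{0,1\}. \tag{2.1}
$$

Each $\Gamma^{ab}(\cdot,y)$ is a potential from $\mathbb D_a$, and $\Gamma^{ab}(x,y)=\overline{\Gamma^{ba}(y,x)}$. We write $C:=\Gamma^{00}$ for the *beam covariance* and $X:=\Gamma^{10}$, so that

$$
X(x,y)=\int\big(T_q\Phi(x,\cdot)\big)(p)\,C(p,y)\,dp. \tag{2.2}
$$

By Lemma 2.2, the values of $C$ on $\mathbb P^2$ determine it on $(\mathbb R^3\setminus\mathbb D_0)^2$. They therefore determine the law of the beam outside the source region.

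The Gaussian moment identity [3, App. A] gives the forward operator

$$
F(Q,q)(x,y):=\operatorname{Cov}(I(x),I(y))=\Big|\sum_{a,b}\Gamma^{ab}(x,y)\Big|^2. \tag{2.3}
$$

This function is real-analytic on $\mathbb P^2$, so data that agree on $\mathbb M^2$ agree on $\mathbb P^2$.

## 3. Analytic continuation and monodromy

### 3.1. A Riemann surface over a detector line

Fix $o\in U$ and a unit vector $e\in\mathbb P$. The squared distance from $o+\zeta e$ to $s$ extends to complex $\zeta$ as

$$
d(\zeta,s)=(\zeta-\beta(s))(\zeta-\overline{\beta(s)}),\qquad
\beta(s):=e\cdot(s-o)+i\operatorname{dist}(s,o+\mathbb Re).
$$

Here $|\beta(s)|=|s-o|$ and $\operatorname{Im}\beta(s)\ge|s_3|$. By Assumption 2.1, the sets $\beta(\mathbb D_0)$ and $\beta(\mathbb D_1)$ lie in closed annular sectors $B_0$ and $B_1$ of the open upper half-plane with disjoint ranges of radii. Put

$$
\Omega_a:=\{\zeta\in\mathbb C:\zeta\notin B_a,\ \bar\zeta\notin B_a\},\qquad\Omega:=\Omega_0\cap\Omega_1 .
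$$

These sets are connected and contain $\mathbb R$, and $\Omega_0\cup\Omega_1=\mathbb C$.

For $\zeta\in\Omega_a$, the function $d(\zeta,\cdot)$ has no zero on the convex set $\mathbb D_a$. It thus has exactly two continuous square roots $\pm r_a:\mathbb D_a\to\mathbb C$, which locally depend holomorphically on $\zeta$. The pairs $(\zeta,r_a)$ form a two-sheeted covering $\mathcal R_a$ of $\Omega_a$. The triples $(\zeta,r_0,r_1)$ form a four-sheeted covering $\mathcal R$ of $\Omega$. The points with real $\zeta$ and positive roots form the *physical line*.

For a measure $\nu$ on $\mathbb D_a$, define the holomorphic function

$$
V_\nu(\zeta,r_a):=\int\frac{e^{i\kappa r_a(s)}}{4\pi r_a(s)}\,d\nu(s)\qquad\text{on }\mathcal R_a .
$$

On the physical line, with $x=o+\zeta e$, we have

$$
V_\nu(\zeta,r_a)=\int\Phi(x,s)\,d\nu(s),\qquad V_\nu(\zeta,-r_a)=-\int\overline{\Phi(x,s)}\,d\nu(s). \tag{3.1}
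$$

For large $|\zeta|$ the roots are $\pm\hat r$, where $\hat r=\zeta(1-\beta/\zeta)^{1/2}(1-\bar\beta/\zeta)^{1/2}$. Since $\hat r-\zeta$ is holomorphic at infinity, uniformly in $s$,

$$
V_\nu(\zeta,\pm\hat r)=e^{\pm i\kappa\zeta}g_\pm(\zeta),\qquad g_\pm\text{ holomorphic at }\infty,\quad g_\pm(\infty)=0. \tag{3.2}
$$

**Lemma 3.1.**

(i) *The surfaces $\mathcal R_0$, $\mathcal R_1$ and $\mathcal R$ are connected.*

(ii) *If meromorphic functions $h_a$ on $\mathcal R_a$, $a=0,1$, agree on the physical line, then both are lifts of one meromorphic function on $\mathbb C$.*

(iii) *If a finite sum $\sum_n e^{in\kappa\zeta}g_n(\zeta)$ vanishes for large $|\zeta|$ and all $g_n$ are holomorphic at infinity, then all $g_n$ vanish.*

*Proof.* **Part (i).** Take a loop in $\Omega$ that closely surrounds $B_a$. Along it, $d(\cdot,s)$ winds once around $0$ if $s\in\mathbb D_a$, and not at all if $s\in\mathbb D_{1-a}$. The loop therefore changes the sign of $r_a$ and preserves $r_{1-a}$.

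**Part (ii).** By (i), the identity $h_0(\zeta,r_0)=h_1(\zeta,r_1)$ holds on all of $\mathcal R$. Hence $h_a(\zeta,r_a)=h_a(\zeta,-r_a)$ over $\Omega$, and then over $\Omega_a$ by the identity theorem. So $h_a$ descends to $\Omega_a$, and the two functions glue on $\Omega_0\cup\Omega_1=\mathbb C$.

**Part (iii).** Otherwise the nonzero $g_n$ with the largest index would decay exponentially along the negative imaginary axis. This is impossible for a nonzero function holomorphic at infinity. ∎

### 3.2. Separation of interference terms

Let $\mathcal W_{ab}$ be the linear span of the functions $w\overline{w'}$ on $\mathbb P$, where $w$ is a potential from $\mathbb D_a$ and $w'$ is a potential from $\mathbb D_b$.

**Proposition 3.2.** *The sum $\mathcal W_{00}+\mathcal W_{01}+\mathcal W_{10}+\mathcal W_{11}$ is direct.*

*Proof.* Suppose $\sum W_{ab}=0$ with $W_{ab}\in\mathcal W_{ab}$, and restrict to a line $o+\mathbb Re$. By (3.1), $W_{ab}$ continues to $\mathcal R$ as a finite sum of products

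$$
-V_\nu(\zeta,r_a)\,V_{\overline{\nu'}}(\zeta,-r_b).
$$

The identity $\sum W_{ab}=0$ persists on $\mathcal R$ by Lemma 3.1(i).

Evaluate it on the sheet $(r_0,r_1)=(\hat r,-\hat r)$. There (3.2) gives $W_{ab}=e^{2i(b-a)\kappa\zeta}g_{ab}$, where $g_{ab}$ is holomorphic at infinity and vanishes there. Lemma 3.1(iii) yields

$$
W_{01}=W_{10}=0,\qquad W_{00}=-W_{11},
$$

first on this sheet and then on $\mathcal R$.

Now $W_{aa}$ is holomorphic on $\mathcal R_a$. By Lemma 3.1(ii), $W_{00}$ and $-W_{11}$ define one entire function. It tends to zero at infinity, so it vanishes. Since the lines through $o$ cover $\mathbb P$, all $W_{ab}$ are zero. ∎

**Corollary 3.3.** *If $F(Q_1,q_1)=F(Q_2,q_2)$ on $\mathbb M^2$ for two admissible pairs, then*

$$
|C_1|=|C_2|\quad\text{and}\quad C_2X_1=C_1X_2\qquad\text{on }\mathbb P^2. \tag{3.3}
$$

*Proof.* The product $\Gamma^{ab}\overline{\Gamma^{a'b'}}$ belongs to $\mathcal W_{aa'}$ as a function of $x$, and to $\mathcal W_{b'b}$ as a function of $y$. Expand (2.3) and apply Proposition 3.2 first in $x$ and then in $y$. All sixteen products agree for the two pairs. In particular $|C_1|^2=|C_2|^2$ and $X_1\overline{C_1}=X_2\overline{C_2}$, which imply (3.3). ∎

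### 3.3. Rationality of the missing phase

The function $\operatorname{Im}\Phi(x,s)$ equals $j(x-s)$, where

$$
j(z):=\frac{\sin(\kappa\sqrt{z\cdot z})}{4\pi\sqrt{z\cdot z}}
$$

is entire on $\mathbb C^3$. Hence $J_\nu(\zeta):=\int j(o+\zeta e-s)\,d\nu(s)$ is entire, and

$$
2iJ_\nu(\zeta)=V_\nu(\zeta,r_a)+V_\nu(\zeta,-r_a). \tag{3.4}
$$

By (3.2) and Lemma 3.1, $J_\nu\equiv0$ if and only if $V_\nu\equiv0$.

**Proposition 3.4.** *Let $\nu_a,\nu_a'$ be measures on $\mathbb D_a$ with $V_{\nu_a}\not\equiv0$, $a=0,1$. Suppose that $V_{\nu_0'}V_{\nu_1}=V_{\nu_0}V_{\nu_1'}$ on the physical line. Then there is a rational function $\mu$ such that*

$$
V_{\nu_a'}=\mu V_{\nu_a}\ \text{ on }\mathcal R_a,\qquad J_{\nu_a'}=\mu J_{\nu_a}\ \text{ on }\mathbb C,\qquad a=0,1 .
$$

*In particular, every pole of $\mu$ in $\mathbb C$ is a common zero of $J_{\nu_0}$ and $J_{\nu_1}$.*

*Proof.* By Lemma 3.1(ii), the quotients $V_{\nu_a'}/V_{\nu_a}$ define one meromorphic function $\mu$ on $\mathbb C$. The exponentials in (3.2) cancel in the quotient. So $\mu$ is also meromorphic at infinity, and hence rational. The identity for $J$ follows from (3.4). ∎

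## 4. Uniqueness

### 4.1. Unavoidable ambiguities

Because of non-radiating sources, a general $Q$ can be identified only through its beam covariance $C$. Two further obstructions explain our hypotheses.

**Remark 4.1 (Non-uniqueness caused by full coherence).** If $Q=\nu\otimes\bar\nu$, the total field is a random multiple of one function $v$. Consider a ball in $\mathbb D_1$ on which $|v|$, $\operatorname{Re}(1+q)$ and $\operatorname{Im}q$ have positive lower bounds. Let $\chi$ be a test function in this ball with $\Delta\chi+\kappa^2(1+q)\chi\ne0$. For small $\varepsilon\neq0$, replace $q$ in the ball by

$$
\tilde q=-1-\frac{\Delta(v+\varepsilon\chi)}{\kappa^2(v+\varepsilon\chi)}.
$$

This is a different contrast with the same exterior field.

**Remark 4.2 (Non-uniqueness caused by alignment).** Let $q$ be rotationally symmetric about the $x_3$-axis. Take the coherent sources $d\nu_\pm=e^{\pm i\phi}d\phi$ on a circle around this axis. In polar coordinates on $\mathbb P$, the total fields are $e^{\pm i\phi}g(\rho)$ with the same $g$. The two beams are different but give the same data. So at special positions a sample can fail to reveal the beam.

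The following condition excludes the first obstruction.

**Definition 4.3.** A source covariance $Q$ is *complete* if every potential $w$ from $\mathbb D_1$ with $\|w\|_Q=0$ vanishes outside $\mathbb D_1$.

To obtain examples, let $\Sigma\subset\mathbb D_0$ be a ball, or a disc whose plane does not meet $\mathbb D_1$. By analyticity and Lemma 2.2, $Q$ is complete whenever $\|w\|_Q=0$ forces $w|_\Sigma=0$. This covers:

- incoherent sources with $\Sigma\subset\operatorname{supp}S$;
- injective covariance operators on $L^2(\Sigma)$, such as Gaussian Schell kernels $g(s)g(s')e^{-|s-s'|^2/\ell^2}$ with continuous $g>0$ and $0<\ell<\infty$;
- any source to which an arbitrarily weak independent source of one of these kinds is added.

A complete $Q$ satisfies $C(p,p)=\|\Phi(p,\cdot)\|_Q^2>0$ for $p\in\mathbb D_1$. By Lemma 2.2, it follows that $C\not\equiv0$ on $\mathbb P^2$.

### 4.2. Uniqueness in intensity interferometry

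**Theorem 4.4 (uniqueness of incoherent sources).** *Let $S_1,S_2$ be finite positive measures with compact support in $\{x_3<0\}$, and let*

$$
C_k(x,y)=\int\Phi(x,s)\overline{\Phi(y,s)}\,dS_k(s),\qquad k=1,2.
$$

*If $|C_1|=|C_2|$ on $\mathbb M^2$, then $S_1=S_2$.*

*Proof.* Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$ on $\mathbb R^3$ that are even in $s_3$. We show that $S_1-S_2$ annihilates every $\mathcal P_n$. This suffices by the Stone–Weierstrass theorem, since $s_1,s_2,s_3^2$ separate the points of the half-space.

*Step 1: Derivatives on the diagonal.* Put $r_s=|x-s|$ and

$$
W(x;s,s'):=\frac{e^{i\kappa(r_s-r_{s'})}}{r_sr_{s'}},\qquad\Lambda:=S_1\otimes S_1-S_2\otimes S_2 .
$$

By hypothesis and analyticity, $\iint W(x;s,s')\overline{W(y;s,s')}\,d\Lambda=0$ for all $x,y\in\mathbb P$.

Let $\theta,e$ be an orthonormal basis of $\mathbb P$, and let $N\ge0$ be an integer. Differentiation in $x$ gives

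$$
\overline W\,\partial_e^{2N}W=\sum_{l=0}^{2N}(i\kappa)^lw_l(x,s,s'),\qquad
w_{2N}=\frac{(\partial_er_s-\partial_er_{s'})^{2N}}{r_s^2r_{s'}^2}.
$$

Each $w_l$ is real-analytic for $x\ne s,s'$ and positively homogeneous of degree $l-2N-4$ in $(x,s,s')$. For $x\in\mathbb P$ it is even in $s_3$ and in $s_3'$. Setting $x=y=\rho\theta$, we obtain

$$
\sum_{l=0}^{2N}(i\kappa)^l\rho^{\,l-2N}\iint w_l(\theta,s/\rho,s'/\rho)\,d\Lambda=0,\qquad\rho>0. \tag{4.1}
$$

For $N=0$ and $\rho\to\infty$, this shows that $S_1$ and $S_2$ have the same mass $M$. We may assume $M>0$.

*Step 2: Induction on the degree.* Let $n\ge1$, and suppose that $S_1-S_2$ annihilates $\mathcal P_0,\dots,\mathcal P_{n-1}$. Expand $w_l(\theta,\cdot,\cdot)$ at the origin up to total degree $n$. A monomial $s^\alpha s'^{\alpha'}$ in this expansion has $\Lambda$-integral zero unless $|\alpha|=n$ or $|\alpha'|=n$. Every integral in (4.1) is therefore $O(\rho^{-n})$.

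Multiply (4.1) by $\rho^n$ and let $\rho\to\infty$. Only $l=2N$ survives, and the symmetry of $w_{2N}$ in $s,s'$ gives

$$
2M\int p_{N,\theta}\,d(S_1-S_2)=0 .
$$

Here $p_{N,\theta}$ is the Taylor term of degree $n$ of

$$
w_{2N}(\theta,s,0)=\frac{(e\cdot s)^{2N}}{\big((1-\theta\cdot s)^2+(e\cdot s)^2+s_3^2\big)^{N+1}} .
$$

*Step 3: These polynomials span $\mathcal P_n$.* For $2N\le n$, write $n=2N+2L+\epsilon$ with $\epsilon\in\{0,1\}$. Expanding in $s_3^2$, we find

$$
p_{N,\theta}=\binom{-N-1}{L}\big(2(N+L+1)\big)^\epsilon\,(\theta\cdot s)^\epsilon(e\cdot s)^{2N}s_3^{2L}+\text{lower powers of }s_3 .
$$

The numerical coefficient is nonzero.

As $(\theta,e)$ rotates, the products $(\theta\cdot s)^\epsilon(e\cdot s)^{2N}$ span all homogeneous polynomials of degree $2N+\epsilon$ in $s_1,s_2$. For $\epsilon=0$, this is the fact that powers of linear forms span. For $\epsilon=1$, integration over a half turn produces a nonzero multiple of $(e\cdot s)^{2N+1}$, and the same fact applies. Induction on $L=0,\dots,\lfloor n/2\rfloor$ now shows that the $p_{N,\theta}$ span $\mathcal P_n$. ∎

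### 4.3. Joint uniqueness of beam and sample

**Theorem 4.5 (uniqueness).** *Let Assumption 2.1 hold. Let $(Q_1,q_1)$ and $(Q_2,q_2)$ be admissible, with $Q_1$ complete. The implication*

$$
F(Q_1,q_1)|_{\mathbb M^2}=F(Q_2,q_2)|_{\mathbb M^2}\quad\Longrightarrow\quad q_1=q_2\ \text{ and }\ C_1=C_2
$$

*holds in each of the following cases.*

(i) *The beam is known, that is, $C_1=C_2$.*

(ii) *Both sources are incoherent. In this case also $Q_1=Q_2$.*

(iii) *Both source covariances are real, and $q_1\ne0$.*

(iv) *We have $q_1=q(\cdot-t)$ for a contrast $q\ne0$ and some $t\notin\mathcal N(Q_1,q)$.*

*The set $\mathcal N(Q_1,q)\subset\mathbb R^3$ does not depend on $(Q_2,q_2)$. It is a countable union of zero sets of nonzero real-analytic functions, and so has Lebesgue measure zero.*

We first show that it suffices to identify the beam.

**Lemma 4.6.** *If $Q_1$ is complete, and $C_1=C_2$ and $X_1=X_2$ on $\mathbb P^2$, then $q_1=q_2$.*

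*Proof.* By Lemma 2.2, $C_1=C_2$ outside $\mathbb D_0$. Fix $x\in\mathbb P$ and put $\varphi:=(T_{q_1}-T_{q_2})\Phi(x,\cdot)$. By (2.2),

$$
\int\varphi(p)\,C_1(p,y)\,dp=0\qquad\text{for }y\in\mathbb P .
$$

As a function of $y$, the conjugate of the left side is a potential from $\mathbb D_0$. So the identity also holds for $y\in\mathbb D_1$. Integrating it against $\overline{\varphi(y)}$ gives $\|w\|_{Q_1}=0$ for

$$
w=\int\Phi(\cdot,p)\varphi(p)\,dp=G_1^1(x,\cdot)-G_2^1(x,\cdot).
$$

By completeness, $G_1^1(x,s)=G_2^1(x,s)$ for all $x\in\mathbb P$ and $s\notin\mathbb D_1$. Lemma 2.2 extends this to all $x\notin\mathbb D_1$. Sending $x$ and $s$ to infinity gives $A_{q_1}=A_{q_2}$, and Theorem 2.3 applies. ∎

*Proof of Theorem 4.5.*

*Step 1: Reduction to the beam.* Corollary 3.3 gives (3.3). Since $C_1$ is analytic and not identically zero, $C_1=C_2$ implies $X_1=X_2$, and then $q_1=q_2$ by Lemma 4.6. This proves (i). Case (ii) follows from $|C_1|=|C_2|$ and Theorem 4.4. It remains to prove $C_1=C_2$ in cases (iii) and (iv).

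For $y\in\mathbb P$, the functions $C_1(\cdot,y)$ and $X_1(\cdot,y)$ are the potentials of the measures

$$
\nu_0=\int\overline{\Phi(y,s')}\,Q_1(\cdot,ds'),\qquad d\nu_1=\big(T_{q_1}C_1(\cdot,y)\big)(p)\,dp .
$$

Define $\nu_0',\nu_1'$ in the same way from the second pair. By (3.3), Proposition 3.4 applies on every line $o+\mathbb Re$, $o\in U$, for which $V_{\nu_0}\not\equiv0$ and $V_{\nu_1}\not\equiv0$. The resulting rational function $\mu$ equals $C_2/C_1$ on the line, and so has modulus one on $\mathbb R$.

*Step 2: Real covariances.* In case (iii) we have $X_1\not\equiv0$, by Lemma 4.6 applied to $(Q_1,q_1)$ and $(Q_1,0)$. Hence $C_1X_1\ne0$ on a nonempty open set of points $(o,y)\in U\times\mathbb P$. Put

$$
E_k(x,y):=\iint\overline{\Phi(x,s)}\;\overline{\Phi(y,s')}\,dQ_k(s,s'),\qquad k=1,2.
$$

By (3.1), $-E_k(\cdot,y)$ is the value of $C_k(\cdot,y)$ on the other sheet of $\mathcal R_0$. In particular $E_1\not\equiv0$.

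The factor $\mu$ is the same on both sheets. Thus $E_2C_1=E_1C_2$ at the points $(o,y)$ above, and by analyticity on $\mathbb P^2$. Since $Q_k$ is real, $E_k$ is symmetric in $x,y$. Exchanging $x$ and $y$ therefore gives $E_2\overline{C_1}=E_1\overline{C_2}$. Consequently

$$
E_1C_2\overline{C_1}=E_2|C_1|^2=E_1C_1\overline{C_2},
$$

so $C_2\overline{C_1}$ is real. Together with $|C_1|=|C_2|$ this gives $(C_2-C_1)(C_2+C_1)=0$. By analyticity one factor vanishes identically. Both kernels are positive semidefinite and nonzero, so $C_2=C_1$.

*Step 3: The exceptional positions.* In case (iv), choose a countable dense set $\mathcal T$ of triples $(o,e,y)$, with $o\in U$, $e\in\mathbb P$ a unit vector and $y\in\mathbb P$, such that $C_1(o,y)\neq0$. For each triple, $J_{\nu_0}$ is a nonzero entire function that does not depend on $t$. Its zero set $Z$ is countable.

On the other hand, $J_{\nu_1}(\zeta)=H_{o+\zeta e,\,y}(t)$, where

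$$
H_{z,y}(t):=\int j(z-t-p)\,\big(T_q\,C_1(t+\cdot\,,y)\big)(p)\,dp .
$$

Lemma A.1 shows that, for every $z\in\mathbb C^3$, this is a nonzero real-analytic function on a connected open set containing all admissible $t$.

Let $\mathcal N(Q_1,q)$ be the union of the zero sets of $H_{o+\zeta e,\,y}$, over all triples in $\mathcal T$ and all $\zeta\in Z\cup\{0\}$. For $t\notin\mathcal N(Q_1,q)$ and every triple in $\mathcal T$, the functions $J_{\nu_0}$ and $J_{\nu_1}$ are both nonzero and have no common zero.

*Step 4: The phase is constant.* For such $t$ and such a triple, $\mu$ has no poles by Proposition 3.4. It is thus a polynomial of modulus one on $\mathbb R$, hence constant. So

$$
C_1\,\partial_eC_2-C_2\,\partial_eC_1=0\qquad\text{at }(o,y),
$$

where the derivative acts on the first variable. By density and analyticity, this holds on $\mathbb P^2$ for every $e$. By Hermitian symmetry it also holds for derivatives in the second variable.

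Hence $C_2/C_1$ is locally constant, and $C_2=\gamma C_1$ with $|\gamma|=1$. Positive semidefiniteness forces $\gamma=1$. ∎

Steps 3 and 4 use only $C_1\not\equiv0$. Thus any nonzero unknown sample, at almost every position, reveals the covariance of any nonzero beam, complete or not. By Remark 4.2, "almost every" cannot be dropped from this statement.

## 5. The Fresnel model

Let $m\ge1$. For $\mathfrak f>0$, let $\mathcal D_{\mathfrak f}$ be convolution on $\mathbb R^m$ with

$$
k_{\mathfrak f}(x)=e^{-im\pi/4}(\mathfrak f/2\pi)^{m/2}e^{i\mathfrak f\,x\cdot x/2}.
$$

As in [3], the intensity is $|\mathcal D_{\mathfrak f}(e^fu)|^2$. We take $f\in L^\infty(\mathbb R^m)$ with compact support. The beam is $u=\mathcal D_{\mathfrak a}\sigma$, where $\sigma$ has a compactly supported source covariance $Q$ and the Fresnel numbers $\mathfrak a,\mathfrak f>0$ are known. So the aperture lies upstream of the sample, whereas in [3] it lies in the object plane.

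Put $\mathfrak b=\mathfrak{af}/(\mathfrak a+\mathfrak f)$ and $\lambda=\mathfrak f/(\mathfrak a+\mathfrak f)$. The detector field is $\mathcal D_{\mathfrak b}\sigma+\mathcal D_{\mathfrak f}((e^f-1)u)$. Completing the square shows that the forward operator $F_{\rm Fr}(Q,f)$ is given by (2.1) and (2.3), with

$$
G^0(x,s)=k_{\mathfrak b}(x-s),\qquad G^1(x,s)=G^0(x,s)\,\psi(\lambda x+(1-\lambda)s),\qquad\psi:=\mathcal D_{\mathfrak a+\mathfrak f}(e^f-1). \tag{5.1}
$$

This model has one symmetry. For $\xi\in\mathbb R^m$, let $f^\xi=f(\cdot+\xi/\mathfrak f)$. Let $Q^\xi$ be the measure $e^{i\xi\cdot(s-s')}Q$, translated by $-\xi/\mathfrak b$ in both variables. Replacing $(Q,f)$ by $(Q^\xi,f^\xi)$ multiplies every $\Gamma^{ab}$ by $e^{i\xi\cdot(x-y)}$, and so preserves the data.

**Theorem 5.1 (uniqueness in the Fresnel model).** *Let $Q_1\ne0$ and $e^f\not\equiv1$, and let $\mathbb M\subset\mathbb R^m$ be nonempty and open. For almost every $t\in\mathbb R^m$, the sample $f_1=f(\cdot-t)$ has the following property. If any pair $(Q_2,f_2)$ satisfies*

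$$
F_{\rm Fr}(Q_2,f_2)=F_{\rm Fr}(Q_1,f_1)\quad\text{and}\quad F_{\rm Fr}(Q_2,0)=F_{\rm Fr}(Q_1,0)\qquad\text{on }\mathbb M^2,
$$

*then $Q_2=Q_1^\xi$ and $e^{f_2}=e^{f_1^\xi}$ a.e. for some $\xi\in\mathbb R^m$. If $Q_1$ is incoherent, this holds for every $t$.*

We use Maretzke's lemma on the linear independence of Fresnel factors [9]: if $\sum_n e^{\alpha_n\zeta^2}g_n(\zeta)=0$ for finitely many distinct $\alpha_n\in\mathbb C$ and entire functions $g_n$ of exponential type, then all $g_n$ vanish.

*Proof.* Write $C,X,X',Y$ for $\Gamma^{00},\Gamma^{10},\Gamma^{01},\Gamma^{11}$. Up to chirp factors, $C$ is a Fourier transform of $Q$. So $C$ determines $Q$, and $C_1(x_0,x_0)>0$ for some $x_0$.

*Step 1: Regular positions.* Call $t$ *regular* if both of the following hold:

- $|Y_1|\not\equiv|C_1|$;
- for a dense set of triples $(o,e,y)\in\mathbb R^m\times\mathbb S^{m-1}\times\mathbb R^m$, we have $C_1(o,y)\ne0$, and the functions $C_1(\cdot,y)$ and $X_1(\cdot,y)$ have no common zero on $o+\mathbb Ce$.

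The function $t\mapsto Y_1(x_0,x_0)$ is real-analytic, and it tends to zero at infinity because $\psi$ does. So the first condition holds for almost every $t$.

For the second, fix a countable dense set of triples with $C_1(o,y)\ne0$. For each of them, the measure $\nu_y:=\int\overline{k_{\mathfrak b}(y-s')}\,Q_1(\cdot,ds')$ is nonzero. For $z\in\mathbb C^m$, the function

$$
X_1(z,y)=\int k_{\mathfrak b}(z-s)\,\psi(\lambda z-t+(1-\lambda)s)\,d\nu_y(s)
$$

is entire in $t$. As a function of $\lambda z-t\in\mathbb R^m$, it is the convolution of $\psi\in L^2\setminus\{0\}$ with a nonzero compactly supported measure. It therefore does not vanish identically. Taking for $z$ the countably many zeros of $C_1(\cdot,y)$ on the chosen lines shows that almost every $t$ is regular.

If $Q_1$ is incoherent, (5.1) gives

$$
\Gamma^{ab}_{(t)}(x+t/\lambda,\,y+t/\lambda)=e^{i\mathfrak b\,t\cdot(x-y)/\lambda}\,\Gamma^{ab}_{(0)}(x,y),
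$$

where the subscript indicates the position of the sample. Regularity then does not depend on $t$, so every $t$ is regular.

*Step 2: Separation.* Let $t$ be regular. The product $\Gamma^{ab}\overline{\Gamma^{a'b'}}$ is an entire function of exponential type multiplied by

$$
\exp\Big(\tfrac i2(\mathfrak f-\mathfrak b)\big((a-a')|x|^2-(b-b')|y|^2\big)\Big).
$$

Since $\mathfrak f>\mathfrak b$, we can apply Maretzke's lemma on lines through the origin, first in $x$ and then in $y$. It shows that the three functions

$$
Y\overline C,\qquad X\overline C+Y\overline{X'},\qquad X'\overline C+Y\overline X
$$

agree for the two pairs. The empty-beam data give $|C_1|=|C_2|$.

Consider the dense open set where $C_1\ne0$ and $|Y_1|\ne|C_1|$, and put $\mu=C_2/C_1$ there. Then $|\mu|=1$ and $Y_2=\mu Y_1$. The differences $\delta=\bar\mu X_2-X_1$ and $\delta'=\bar\mu X_2'-X_1'$ satisfy

$$
\delta\,\overline{C_1}+Y_1\overline{\delta'}=0,\qquad\delta'\,\overline{C_1}+Y_1\overline\delta=0 .
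$$

Taking moduli gives $\delta=\delta'=0$. Hence (3.3) holds in this model as well.

*Step 3: The phase is linear.* On each line $o+\mathbb Ce$ from Step 1, the function $\mu=C_2/C_1$ is entire, by (3.3) and the absence of common zeros. The chirp factors cancel, so it is a quotient of functions of exponential type. By Lindelöf's theorem [7] it is itself of exponential type. The identity $\mu(\zeta)\overline{\mu(\bar\zeta)}=1$ excludes zeros, so $\log\mu$ is affine in $\zeta$.

Near $(x_0,x_0)$ write $\mu=e^{i\vartheta}$, with $\vartheta$ real-analytic and $\vartheta(y,x)=-\vartheta(x,y)$. By density, $\vartheta$ is affine in $x$, and hence also in $y$. Therefore

$$
C_2(x,y)=e^{i(x\cdot By+\xi\cdot(x-y))}\,C_1(x,y)
$$

everywhere, for some $\xi\in\mathbb R^m$ and a real antisymmetric matrix $B$.

Suppose that $B\neq0$. Restrict this identity to a line through $(x_0,x_0)$ with direction $(e,e')$, where $e\cdot Be'\ne0$. Maretzke's lemma then gives $C_1(x_0,x_0)=0$, a contradiction. So $B=0$.

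*Step 4: Conclusion.* Replace $(Q_1,f_1)$ by $(Q_1^\xi,f_1^\xi)$. Then $C_1=C_2$, so $Q_1=Q_2$, and $X_1=X_2$ by (3.3). With $\nu_y$ formed from the common covariance, the last identity reads

$$
\mathcal D_{\mathfrak f}\big((e^{f_1}-e^{f_2})\,\mathcal D_{\mathfrak a}\nu_y\big)=0 .
$$

For $y=x_0$, the function $\mathcal D_{\mathfrak a}\nu_y$ is real-analytic and not identically zero. Since $\mathcal D_{\mathfrak f}$ is unitary, $e^{f_1}=e^{f_2}$ a.e. ∎

## 6. Conclusion and outlook

When source and sample are spatially separated, intensity correlations identify both of them. In the Helmholtz model, monodromy isolates the interference between beam and scattered wave, and reduces the missing phase to a rational function on detector lines. This function is trivial for real source covariances, and for arbitrary covariances at almost every sample position.

Two questions remain open. We do not know whether exceptional positions actually occur in Theorem 4.5(iv) for complete beams. Moreover, our theorems concern exact data, and the proofs rest on analytic continuation and give no stability estimate. Information that is lost in the Fresnel approximation, such as the translation $\xi$, should be expected to be poorly conditioned at X-ray wavelengths.

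## Appendix A. Translated samples

**Lemma A.1.** *Let $q\ne0$ be a contrast, let $z\in\mathbb C^3$, and let $c$ be a potential from $\mathbb D_0$ that does not vanish identically outside $\mathbb D_0$. Let $\Theta$ be the set of $t\in\mathbb R^3$ for which the convex hull of $t+\operatorname{supp}q$ misses $\mathbb D_0$. Then $\Theta$ is open and connected, and*

$$
H(t):=\int j(z-t-p)\,\big(T_q\,c(t+\cdot)\big)(p)\,dp
$$

*is real-analytic and not identically zero on $\Theta$.*

*Proof.* The set $\Theta$ is the complement of a compact convex set. The function $H$ is analytic because $j$ and $c$ are analytic and $T_q$ is bounded.

Let $t=\tau\omega$ with $\omega\in\mathbb S^2$ and $\tau\to\infty$. Uniformly for $p\in\operatorname{supp}q$,

$$
c(t+p)=\frac{e^{i\kappa\tau}}{\tau}c_\infty(\omega)e^{i\kappa\omega\cdot p}+O(\tau^{-2}),\qquad
j(z-t-p)=\frac{\sin\big(\kappa(\tau+\omega\cdot(p-z))\big)}{4\pi\tau}+O(\tau^{-2}).
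$$

The far-field pattern $c_\infty$ is analytic, and it is not identically zero by Rellich's lemma. It follows that

$$
8\pi i\,\tau^2H(\tau\omega)=c_\infty(\omega)\Big(e^{2i\kappa\tau}e^{-i\kappa\omega\cdot z}A_q(-\omega,\omega)-e^{i\kappa\omega\cdot z}A_q(\omega,\omega)\Big)+O(\tau^{-1}).
$$

Suppose that $H\equiv0$. Then the oscillating and the constant term vanish separately. Hence $A_q(\omega,\omega)=0$ for a dense set of directions $\omega$, and so for all of them.

We conclude with the optical theorem. Put $\varphi=T_qe^{i\kappa\omega\cdot}$ and $w=e^{i\kappa\omega\cdot}+\mathcal V\varphi$. Then $\varphi=\kappa^2qw$ and $A_q(\omega,\omega)=\int(\bar w-\overline{\mathcal V\varphi})\,\varphi$. Using $j(p)=\frac{\kappa}{16\pi^2}\int_{\mathbb S^2}e^{i\kappa\theta\cdot p}\,d\theta$, we obtain

$$
\operatorname{Im}A_q(\omega,\omega)=\kappa^2\int\operatorname{Im}q\,|w|^2\,dp+\frac{\kappa}{16\pi^2}\int_{\mathbb S^2}|A_q(\theta,\omega)|^2\,d\theta .
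$$

Both terms on the right are nonnegative, so $A_q\equiv0$. Theorem 2.3 gives $q=0$, a contradiction. ∎
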